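\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\diff{\mathrm{d}}
\newcommand\ord{\mathop{\mathrm{ord}}\nolimits}
\newcommand\Fut{\mathop{\mathrm{Fut}}\nolimits}
\newcommand\quot{/\!/}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{Sasaki--Einstein metrics on $S^2\times S^3$ with two--torus symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Sasaki--Einstein metrics on $S^2\times S^3$ whose isometry group has dimension at least two, and in particular all the irregular ones. Besides the toric metrics $L^{a,b,c}$ there are five families. We give equations for their cones and solve the K--stability conditions in closed form. It follows that the irregular Sasaki--Einstein metrics on $S^2\times S^3$ form a countable set, and that infinitely many of them are not toric. We end by showing that the volume of any Sasaki--Einstein metric on $S^2\times S^3$ is $\pi^3$ times an algebraic number of degree at most four.
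\end{abstract}

\end{frontmatter}

The manifold $S^2\times S^3$ carries many of the best understood Sasaki--Einstein metrics, and with them many standard examples of the AdS/CFT correspondence. The metrics $Y^{p,q}$ of \cite{GMSW} were extended to the family $L^{a,b,c}$ by Cvetic, Lu, Page and Pope \cite{CLPP} and by Martelli and Sparks \cite{MS}. The latter authors identified the cones as quotients $\C^4\quot\C^*$ and deduced the topology of the links. By the uniqueness theorem of \cite{CFO} there are no other toric Sasaki--Einstein metrics on $S^2\times S^3$ (see also \cite{BG}). Here $Y^{p,q}$ and $T^{1,1}$ are counted among the $L^{a,b,c}$.

Much less is known with less symmetry. Collins and Sz\'ekelyhidi \cite{CS} proved that existence is equivalent to K--stability, and found hypersurface examples with two--torus symmetry, all quasi--regular. Building on \cite{IS}, S\"u\ss\ \cite{Suss} gave a stability test for cones with this symmetry and found the first non--toric irregular metrics in dimension five. One of them lives on $S^2\times S^3$, and to our knowledge it is the only such example in the literature. Large finite lists of cones with orbifold links were tested in \cite{HHS}. The aim of this letter is to obtain the complete list for $S^2\times S^3$.

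We shall find that the non--toric cones are again $\C^*$ quotients, with $\C^4$ replaced by a fourfold defined by trinomials. Two of the resulting families are always stable, and for the other three stability amounts to elementary inequalities among the integers defining the cone. An irregular Reeb vector generates a torus of dimension at least two, so the list contains every irregular metric. The metrics themselves come from the existence theorem of \cite{CS}, and are not obtained in closed form.

We first describe the cones. Let $\C^*$ act on $\C^5$, with coordinates $(x_1,x_2,y_1,y_2,z)$, with charges
\begin{equation}\label{charges}
(p,-q,r,-s,k)~,
\end{equation}
where $p,q,r,s,k$ are positive integers. Set $X=\{f=0\}\quot\C^*$, where $f$ is one of
\begin{equation}\label{list}
\begin{array}{lll}
\mbox{I}:\quad & x_1^a x_2y_2+y_1^c+z^e~, & \quad d=0~,\\
\mbox{II}:\quad & x_1^a x_2+y_1^cy_2^d+z^e~, & \quad d\in\{0,1\}~,\\
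\mbox{III}:\quad & x_1x_2+y_1^cy_2^d+z^e~, & \quad 0\le d<c~.
\end{array}
\end{equation}
Here $a,c,e\ge2$ and $\gcd(c,d,e)=1$. Each monomial of $f$ is required to have charge
\begin{equation}\label{CY}
\delta=p-q+r-s+k~,
\end{equation}
and we impose
\begin{equation}\label{coprime}
\begin{split}
&\gcd(p,s)=\gcd(r,s,k)=\gcd(p,q,k)=\gcd(p,q,r)=\gcd(q,r,k)=1~,\\
&\gcd(p,q)=1\ \mbox{ in type I}~,\qquad \gcd(q,r)=1\ \mbox{ if } d\ge1~.
\end{split}
\end{equation}
We also need two families of hypersurfaces $X\subset\C^4$,
\begin{equation}\label{hyper}
\begin{array}{ll}
\mbox{IV}:\quad & uv=w(w^c+z^e)~,\\
\mbox{V}:\quad & uv=(w^c+z^e)(w^c+\lambda z^e)~,\qquad \lambda\in\C\setminus\{0,1\}~,
\end{array}
\end{equation}
where $c,e\ge2$ are coprime. Finally, for type III with $e<2c$ and $c<2e$, define
\begin{align}
\eta&=\frac{d(c+e)}{c(d+e)}~, &
\Phi(\rho)&=\frac{\rho\,(\rho^2+2\eta\rho+\eta)}{\rho^2+2\rho+\eta}~,\label{Phi}\\
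\rho_1&=\sqrt{\frac{(c+e)(2e-d)}{(d+e)(2e-c)}}~, &
\rho_2&=\sqrt{(1-\eta)\Big(\frac{2(c+e)}{2c-e}-\eta\Big)}-\eta~.\label{rhos}
\end{align}
The result is the following.

\medskip
\noindent{\bf Theorem.} {\it The Sasaki--Einstein metrics on $S^2\times S^3$ whose isometry group has dimension at least two are the $L^{a,b,c}$, together with one non--toric metric on the link of each of the following cones:}
\begin{equation}\label{answer}
\begin{array}{ll}
\mbox{I, II}:\quad & \mbox{\it all of them}~;\\
\mbox{III}:\quad & e<2c~,\quad c<2e~,\quad p/q>\Phi\big(\max(\rho_1,\rho_2)\big)~;\\
\mbox{IV}:\quad & e<2c~,\quad c(c+2)<e(2c+1)~;\\
\mbox{V}:\quad & e<2c~,\quad c<2e~.
\end{array}
\end{equation}

\medskip
The proof has three steps. We show that no other cones can occur, then decide which cones are K--stable, and finally check the topology of the links.

Let $Y=S^2\times S^3$ be Sasaki--Einstein, with Reeb vector $\xi$, and let $X$ be its cone, including the apex $o$. The cone has holonomy $SU(3)$, so its parallel complex structure is unique up to sign. Killing fields of $Y$ are therefore holomorphic and commute with $\xi$. Hence an isometry group of dimension at least two has rank two or three. Rank three is the toric case, so assume that the rank is two, and let $T\cong(\C^*)^2$ be the complexification of a maximal torus. The connected automorphism group of $(X,\xi)$ is the complexification of the connected isometry group \cite{DS}, so $T$ does not extend to a three--torus.

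The cone $X$ is a normal affine variety with trivial canonical class and an isolated log terminal singularity, and its only $T$--invariant regular functions are constants. It is rational \cite{LS}, and its class group is $H^2(Y,\Z)=\Z$ \cite{Flenner,Suss}. The structure theorem for Cox rings of rational varieties with a torus action of complexity one \cite{HS,HW} (see \cite[Section 2]{HHS} for the form used here) then gives
\begin{equation}
X=Z\quot\C^*~,
\end{equation}
where $Z\subset\C^{n+2}$ is a normal complete intersection of the following kind. There are $n$ monomials of degree at least two, in disjoint sets of variables, and $Z$ is cut out by $n-2$ linear relations among them. Any three of the monomials obey a relation with non--zero coefficients. Some variables may occur in no monomial, and we call these free. The monomials have a common charge $\delta$, which we take to be non--negative. Since $T$ does not extend to a three--torus, $n\ge3$. Triviality of the canonical class says that
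\begin{equation}\label{sum}
\mbox{the sum of the charges of all the variables is }(n-2)\delta~.
\end{equation}

Over the smooth locus $X\setminus o$ the quotient map is a principal $\C^*$ bundle, and the fibre $N$ over $o$ has codimension at least two \cite[Section 1.6]{ADHL}. The origin is thus the only fixed point of $\C^*$. It follows that $N$ is the union of the locus where all positively charged variables vanish and the locus where all negatively charged ones vanish. In particular there are at least two variables of each sign. Moreover $Z\setminus N$ is smooth and $\C^*$ acts freely on it. These facts determine the list.

We claim first that at most two of the monomials are powers of a single variable. Otherwise the relation among three such powers shows that $Z$ is singular wherever all the monomials vanish. That locus is a union of coordinate planes, obtained by setting one variable of each monomial to zero. Each plane must lie in $N$, so its two coordinates have non--zero charges of the same sign.

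If some monomial contains two or more variables, comparing the planes shows that all variables outside the pure powers have one sign. This is then the sign of $\delta$, and hence of every variable, which is impossible. If all the monomials are pure powers, then $Z=\Sigma\times\C^2$ for a singular normal surface $\Sigma$, and $Z\setminus N=(\Sigma\setminus0)\times(\C^2\setminus0)$. But $Z\setminus N$ is simply connected, since its Chern class as a bundle over $X\setminus o$ generates $H^2(Y,\Z)$. This contradicts Mumford's theorem that a normal surface point with simply connected link is smooth \cite{Mumford}, and proves the claim.

As there are $n+2$ variables, three shapes remain. The first is a monomial in three variables plus $y_1^c+z^e$. If $\delta=0$ then $y_1,z$ are neutral, leaving too few charged variables. So $\delta>0$, and the first monomial contains one positive variable $x_1$ and two negative ones $x_2,y_2$. Call the set of non--zero coordinates of a point its support. Smoothness at the points with support $\{x_1,y_2\}$ and $\{x_1,x_2\}$ forces $x_2$ and $y_2$ to appear linearly, and then all of $Z\setminus N$ is smooth. The exponent $a$ of $x_1$ is at least two, since otherwise (\ref{sum}) gives $r+k=0$. This is type I. The minimal supports in $Z\setminus N$ are
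\[
\{x_1,x_2\}~,\quad\{x_1,y_2\}~,\quad\{x_2,y_1,z\}~,\quad\{y_1,y_2,z\}~,
\]
so the action is free precisely when (\ref{coprime}) holds.

The second shape is
\begin{equation}\label{second}
x_1^ax_2^b+y_1^cy_2^d+z^e~,\qquad a,b,c\ge1~,\quad d\ge0~,\quad e\ge2~,
\end{equation}
where $d=0$ means that $y_2$ is free and $c\ge2$. Having two variables of each sign forces the charges to be of the form (\ref{charges}) after relabelling, except that $k=0$ is possible when $d\ge1$. Outside $N$, a singular point can only have support $\{x_1,y_2\}$ or, if $d\ge1$, $\{x_2,y_1\}$. Smoothness is therefore equivalent to
\begin{equation}\label{smooth}
(b=1\ \mbox{ or }\ c=1)\qquad\mbox{and}\qquad(a=1\ \mbox{ or }\ d\le1)~.
\end{equation}
The minimal supports in $Z\setminus N$ are $\{x_1,y_2\}$, $\{y_1,y_2,z\}$ and $\{x_1,x_2,z\}$, together with $\{x_2,y_1\}$ if $d\ge1$, or with $\{x_1,x_2,y_1\}$ and $\{x_2,y_1,z\}$ if $d=0$. Freeness is again (\ref{coprime}).

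Suppose that neither $a=b=1$ nor $c=d=1$. If $b\ge2$, then (\ref{smooth}) gives $a=c=1$ and $d\ge2$. In that case $p-q>\delta$ and $r-s>\delta$, contradicting (\ref{sum}). Thus $b=1$, $d\le1$ and $a,c\ge2$. Here $k=0$ would give $p<q$ and $r<s$, again contradicting (\ref{sum}), so we have type II.

Otherwise we may take $a=b=1$, exchanging $x$ and $y$ if necessary. Then (\ref{sum}) reads $k=s-r$, so $\gcd(r,s)=1$, and $cr-ds=ek$ becomes $(c+e)r=(d+e)s$. Hence $c\ge d$ and
\begin{equation}\label{IIIcharges}
(r,s,k)=\frac{(d+e,\;c+e,\;c-d)}{\gcd(c+e,\,d+e)}~,\qquad p=q+ek~.
\end{equation}
For $c>d$ this is type III. For $c=d$ the charges are $(1,-1,1,-1,0)$, and the invariants $u=-x_1y_2$, $v=x_2y_1$, $w=y_1y_2$ give type IV. At this stage $c=d=1$ is allowed, but it will turn out to be unstable.

The third shape has $n=4$, with two pure powers $w^c,z^e$ and two monomials in two variables. As before, each of the latter contains one positive variable ($x_1$, $y_1$) and one negative variable ($x_2$, $y_2$). The Jacobian must have rank two on the supports $\{x_1,y_2\}$ and $\{x_2,y_1\}$, so these four variables appear linearly:
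\begin{equation}
x_1x_2=w^c+z^e~,\qquad y_1y_2=w^c+\lambda z^e~.
\end{equation}
Then $Z\setminus N$ is smooth. Equation (\ref{sum}) gives $\delta=0$, and freeness on the supports $\{x_1,x_2,w,z\}$ and $\{y_1,y_2,w,z\}$ makes the non--zero charges $\pm1$. This is type V.

In each case $x_1=0$ is a prime divisor in $Z$. The remaining binomial must then be irreducible, which gives the coprimality condition on the exponents.

Conversely, take any $Z$ on this list, and let $T$ be its group of diagonal symmetries modulo $\C^*$. By the coprimality of the exponents, $T$ is a two--torus and every variable is a prime element of $\C[Z]$. Invert $x_1$, and also $y_2$ in type I or $y_1$ in type V. The equations can then be solved, and we obtain an open set
\begin{equation}\label{chart}
Z^\circ\cong\C^*\times\C^3\qquad\mbox{or}\qquad Z^\circ\cong(\C^*)^2\times\C^2~.
\end{equation}
By Nagata's lemma $\C[Z]$ is factorial. The set $N$ has dimension two, and the action on the smooth variety $Z\setminus N$ is free. So $X\setminus o$ is smooth, the class group of $X$ is $\Z$, and $\C[Z]$ is its Cox ring. As this is not a polynomial ring, $X$ is not toric. By (\ref{sum}), the residue form of $Z$, contracted with the generator of $\C^*$, descends to a nowhere zero holomorphic three--form $\Omega$ on $X\setminus o$.

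The ratio of two of the monomials defines a rational map from $X$ to $\PP^1$, which identifies the $T$--invariant rational functions with $\C(\PP^1)$. Each monomial cuts out a fibre, whose components have the exponents as multiplicities. By \cite[Corollary 5.8]{LS}, $X$ is log terminal if and only if $\sum_P(1-1/l_P)<2$, where $l_P$ is the largest multiplicity over $P\in\PP^1$. This is clear for types III--V. In types I and II we have
\[
\delta=p-q+r-s+k<\delta\Big(\frac1a+\frac1c+\frac1e\Big)~,
\]
so it holds there too.

We now come to stability. Let $\C[X]=\bigoplus R_\mu$ be the weight decomposition under $T$, and let $\kappa$ be the weight of $\Omega$. For a Reeb vector $\xi$ put
\begin{equation}
A(\xi)=\kappa(\xi)~,\qquad
V(\xi)=\lim_{\epsilon\to0}\epsilon^3\sum_\mu \dim R_\mu\,\exp(-\epsilon\mu(\xi))~.
\end{equation}
The link has volume $\pi^3V(\xi)$. A Sasaki--Einstein Reeb vector must be the unique critical point of $V$ on the segment $A=3$ of the Reeb cone \cite{MSY}, and from now on $\xi$ denotes this point.

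A $T$--equivariant degeneration of $X$ with normal central fibre $X_0$ is given by a $T$--invariant valuation $\nu$, with $\C[X_0]$ the associated graded ring. The new grading is an extra symmetry of $X_0$, and up to a positive factor the Futaki invariant is \cite{CS,LX}
\begin{equation}\label{Fut}
\Fut(\nu)=\frac{\diff}{\diff\epsilon}\Big|_{\epsilon=0}\log\,(A^3V)(\xi+\epsilon\nu)~.
\end{equation}
The theorem of \cite{CS} states that $(X,\xi)$ has a Ricci--flat K\"ahler cone metric if and only if $\Fut(\nu)\ge0$ for all such degenerations, with equality only if $X_0\cong X$. The metric is then unique up to automorphisms \cite{NS}.

To evaluate (\ref{Fut}) we use the description of $X$ in \cite{AH,PS}. Choose rational eigenfunctions $\chi^\mu$, multiplicative in $\mu$. Write $\Omega=\chi^\kappa\,\theta\wedge\diff\log\chi^{\mu_1}\wedge\diff\log\chi^{\mu_2}$, where $\mu_1,\mu_2$ is a basis of the weight lattice and $\theta$ is a rational one--form on $\PP^1$. For each component $E$, of multiplicity $l_E$, of the fibre over $P$ there is a linear function $H_E$ such that, for $g\in\C(\PP^1)$,
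\begin{align}
\ord_E(g\chi^\mu)&=l_E\big(\ord_Pg+H_E(\mu)\big)~,\label{ordf}\\
1=1+\ord_E\Omega&=l_E\big(1+\ord_P\theta+H_E(\kappa)\big)~.\label{ordO}
\end{align}
Let $H_P$ be the minimum of the $H_E$ over the components of this fibre, and set $\varphi=\sum_PH_P$. For $\mu$ in the weight cone, $R_\mu$ consists of the $g\chi^\mu$ with $\ord_Pg\ge-H_P(\mu)$ for all $P$. Thus $\dim R_\mu=\varphi(\mu)+O(1)$, and $V$ is the total mass of the measure $\varphi(\mu)\exp(-\mu(\xi))\,\diff\mu$ on the weight cone. Write $\av{\,\cdot\,}$ for averages with respect to this measure. Since $V$ is homogeneous of degree $-3$, the condition that $\xi$ is critical is
\begin{equation}\label{bary}
\av{\mu}=\kappa~.
\end{equation}

A $T$--invariant valuation is determined by its restriction to $\C(\PP^1)$ and its values on the $\chi^\mu$. It is therefore a non--negative multiple of some $\ord_E$ plus an element of the Lie algebra of $T$, and the latter does not contribute to (\ref{Fut}). So it suffices to test one component $E$ of each fibre, as in \cite{IS,Suss}.

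We have $A(\xi+\epsilon\ord_E)=3+\epsilon$, because near a general point of $E$ the form $\Omega$ contains the differential of a local equation of $E$ exactly once. By (\ref{ordf}), the values of $\ord_E$ on $R_\mu$ form an arithmetic progression with mean $l_E(H_E-H_P+\varphi/2)+O(1)$. Putting $\tau=\av{\varphi}/2>0$, we obtain
\begin{equation}\label{FutE}
\Fut(\ord_E)=l_E\,(1-\tau-\gamma_P)~,\qquad
\gamma_P=1-\frac1{l_E}+\av{H_E-H_P}~.
\end{equation}
Equations (\ref{ordO}) and (\ref{bary}) give $\gamma_P=-\ord_P\theta-\av{H_P}$. This is independent of $E$, and
\begin{equation}\label{rule}
\sum_P\gamma_P=2-2\tau~,\qquad \gamma_P\ge1-\frac1{l_P}\ge0~.
\end{equation}
If two fibres other than the one over $P$ have a multiple component, then (\ref{rule}) gives $\gamma_P\le1-2\tau$, so (\ref{FutE}) is positive. Types I and II have three such fibres, and are therefore always K--stable. This is the version for cones of a known principle for Fano varieties with three non--reduced fibres; see \cite{Suss13,IS} and \cite[Theorem 5.3]{Wang}.

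In types III--V there are two fibres with a multiple component, and only these need to be tested. In type V they are $w=0$ and $z=0$. The central fibres $uv=\lambda z^{2e}$ and $uv=w^{2c}$ are normal and toric, so both invariants must be strictly positive. If $w^c$ and $z^e$ have Reeb weight $h$, then $A=h/c+h/e=3$. The hypersurface formula for $V$, namely the degree divided by the product of the weights, shows that $u$ and $v$ have weight $h$ and that the two invariants are $1-c/h$ and $1-e/h$. This gives the last line of (\ref{answer}), which is the Lichnerowicz bound of \cite{GMSY}.

In types III and IV we test $y_1=0$ and $z=0$. The central fibres are the $\C^*$ quotients of the normal hypersurfaces $x_1x_2+z^e=0$ and $x_1x_2+y_1^cy_2^d=0$. They are normal and toric, so again both invariants must be strictly positive. The difficulty is that $\xi$ is now in general a cubic irrationality.

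We need an explicit formula for $V$, and the one below holds in all of types I--IV. Lift $\xi$ to $Z$, let $\xi_1,\ldots,\xi_4$ be the weights of $x_1,x_2,y_1,y_2$, and let $h$ be the weight of $f$. The positive numbers
\begin{equation}
m_1=\frac{\xi_1}p+\frac{\xi_2}q~,\quad m_2=\frac{\xi_3}r+\frac{\xi_4}s~,\quad
m_3=\frac{\xi_1}p+\frac{\xi_4}s~,\quad m_4=\frac{\xi_3}r+\frac{\xi_2}q
\end{equation}
are independent of the lift. Put $\Delta=m_3-m_1=m_2-m_4$. The neutral monomials $x_1^{n_1}x_2^{n_2}y_1^{n_3}y_2^{n_4}z^j$ with $0\le j<e$ form a basis of $\C[X]$. Asymptotically they fill the cone
\begin{equation}\label{ncone}
n_i\ge0~,\qquad pn_1+rn_3=qn_2+sn_4
\end{equation}
with density $e/s$ in the coordinates $n_1,n_2,n_3$. Integrating $\exp(-\sum\xi_in_i)$, first over $n_2$, gives
\begin{equation}\label{vol}
V=\frac{e}{pqrs}\,F~,\qquad
F=\frac1\Delta\Big(\frac1{m_1m_4}-\frac1{m_2m_3}\Big)=\frac{m_1+m_2}{m_1m_2m_3m_4}~.
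\end{equation}
This measure on (\ref{ncone}) projects to the one used above, and we keep the notation $\av{\,\cdot\,}$.

Return to types III and IV, and abbreviate
\begin{equation}
C=cr~,\qquad D=ds~,\qquad K=(c+e)r=(d+e)s~,\qquad t=\frac{m_1}{m_2}~,\qquad \rho=\frac{m_4}{m_3}~.
\end{equation}
Thus $\delta=p-q=C-D=e(s-r)$ and $\eta=D/C$. The weight $\kappa$ is that of $y_1y_2z$, and $h=\xi_1+\xi_2=c\xi_3+d\xi_4$. Therefore $A=Km_2/e$, and
\begin{equation}\label{lin}
m_2=\frac{3e}K~,\qquad \delta\, m_3=Cm_2-qm_1~,\qquad \delta\, m_4=pm_1-Dm_2~.
\end{equation}
Condition (\ref{bary}) says that for some real $\beta$
\begin{equation}
\av{n_1}=\av{n_2}=\frac1e+\beta~,\qquad \av{n_3}=1-c\beta~,\qquad \av{n_4}=1-d\beta~.
\end{equation}
The invariant of $y_1=0$ is $1-\av{n_3}=c\beta$. Since $\av{n_i}=-\partial\log F/\partial\xi_i$, formula (\ref{vol}) gives $p\av{n_1}-s\av{n_4}=1/m_1-1/m_2$. Equivalently,
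\begin{equation}\label{beta}
3et(p+D)\,\beta=K+(3es-K)\,t-3pt~.
\end{equation}

The fibre $z=0$ is irreducible, so by (\ref{FutE}) its invariant is $1-e\tau$. The basis monomials in $R_\mu$ differ by powers of $x_1x_2/(y_1^cy_2^d)$, and on them $\min(n_1,n_2)$ takes each of the values $0,\ldots,\dim R_\mu-1$ once. Hence $\tau=\av{\min(n_1,n_2)}$. Write the minimum as the integral over $\sigma>0$ of the indicator function of $\{n_1,n_2\ge\sigma\}$, and shift $n_1,n_2$ by $\sigma$. The integral over $\sigma$ divides the two terms of $F$ in (\ref{vol}) by $h+\delta\xi_2/q=pm_1$ and $h+\delta\xi_4/s=Cm_2$ respectively, so that
\[
\tau F=\frac1\Delta\Big(\frac1{p\,m_1^2m_4}-\frac1{C\,m_2^2m_3}\Big)~.
\]
Using $Cm_2-pm_1=\delta\Delta$ and $m_1+m_2=m_3+m_4$, this becomes
\begin{equation}\label{tau}
e\tau=\frac{c+e}{3c}\Big(1+\frac{\delta}{pt\,(1+\rho)}\Big)~.
\end{equation}

In type IV we have $\delta=0$, $p=q=r=s=1$ and $t=c$, and $V$ is minimised at $\rho=1$. The right hand side of (\ref{beta}) is $e(2c+1)-c(c+2)$, and $e\tau<1$ means $e<2c$. This gives the third line of (\ref{answer}). It also excludes $c=d=1$, since $e\ge2$.

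In type III, set $U=C-qt$ and $W=pt-D$. By (\ref{lin}) these are positive, with $W=\rho U$ and $U+W=\delta(1+t)$. On $A=3$ the volume is proportional to $(1+t)/(tUW)$, so the critical point satisfies
\begin{equation}
\frac CU-\frac DW-\frac\delta{U+W}=2~,\qquad\mbox{that is}\qquad CW^2-DU^2=2UW(U+W)~.
\end{equation}
The key point is that this plane cubic is singular and does not involve $p$ or $q$. It is parametrised by $\rho$:
\begin{equation}\label{param}
U=\frac{C\rho^2-D}{2\rho(\rho+1)}~,\qquad
pt=\frac{C\rho^2+2D\rho+D}{2(\rho+1)}~,\qquad
qt=\frac{C\rho^2+2C\rho+D}{2\rho(\rho+1)}~.
\end{equation}
The Reeb vector is thus fixed by
\begin{equation}\label{reeb}
\Phi(\rho)=p/q~.
\end{equation}
The identity
\[
\Phi(\rho)-1=(\rho+1)\,\frac{1-2(1-\eta)\rho^{-1}-\eta\rho^{-2}}{1+2\rho^{-1}+\eta\rho^{-2}}~,\qquad 0\le\eta<1~,
\]
shows that the positive $\rho$ with $\Phi(\rho)>1$ form a half--line inside $\rho>1$, on which $\Phi$ is strictly increasing. Since $p>q$, the solution of (\ref{reeb}) has $\rho>1$. Moreover it exceeds a given $\rho_0>0$ if and only if $p/q>\Phi(\rho_0)$.

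Both stability conditions now become lower bounds on $\rho$. Put
\[
\alpha=3er-K=r(2e-c)~,\qquad \alpha'=3es-K=s(2e-d)~,
\]
so that $\alpha'-\alpha=3\delta$ and $\alpha'C-\alpha D=2K\delta$. Multiplying the right hand side of (\ref{beta}) by $\delta$ and using (\ref{param}), we find
\begin{equation}
\alpha'U+\alpha W-K\delta=\frac{(C\rho+D)(\alpha\rho^2-\alpha')}{2\rho(\rho+1)}~.
\end{equation}
If $\alpha\le0$ this is negative, because $\alpha\rho^2\le\alpha<\alpha'$. Hence $\beta>0$ if and only if $c<2e$ and $\rho>\sqrt{\alpha'/\alpha}=\rho_1$. Similarly, by (\ref{tau}) and (\ref{param}), the condition $e\tau<1$ reads
\begin{equation}
\frac{2(1-\eta)}{(\rho+\eta)^2+\eta(1-\eta)}<\frac{2c-e}{c+e}~.
\end{equation}
This holds if and only if $e<2c$ and $\rho>\rho_2$. We have now established all of (\ref{answer}).

It remains to identify the link $Y$ of each cone. Since $N$ has codimension two, the fundamental group of the open set (\ref{chart}) maps onto that of $Z\setminus N$. It is generated by small loops around the prime divisors that were removed, and these loops bound discs in $Z\setminus N$. So $Z\setminus N$ and $Y$ are simply connected. Also $H^2(Y,\Z)$ is the class group $\Z$, and $Y$ is spin because $\Omega$ is nowhere zero.

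A rational Reeb vector exhibits $Y$ as a Seifert bundle over a projective surface. By Koll\'ar's theorem \cite{Kollar}, the torsion of $H_2(Y,\Z)$ is a sum of groups $(\Z/m)^{2g}$, one for each branch curve of multiplicity $m$ and genus $g$. The branch curves are $T$--invariant, so each is either an orbit closure or maps birationally onto $\PP^1$. They are thus rational, and there is no torsion. Smale's classification \cite{Smale} now gives $Y\cong S^2\times S^3$, which completes the proof of the theorem.

The only repetitions in the list are the evident ones. An isometry of links gives a holomorphic or antiholomorphic isomorphism of cones, which may be taken to match the tori. It then preserves the multiplicities in the special fibres and, up to an overall sign, the classes of the invariant divisors. These are the exponents and the charges. In type V the parameter $\lambda$ is a cross--ratio of the four special points of $\PP^1$, and so is a genuine modulus. It is the only continuous parameter in the list, and type V is quasi--regular. Consequently \emph{there are only countably many irregular Sasaki--Einstein metrics on $S^2\times S^3$}, up to isometry. This contrasts with the continuous families found on connected sums in \cite{Suss}.

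Let us locate the known examples. Type IV and the case $\lambda=-1$ of type V are hypersurfaces treated in \cite{CS}, and general $\lambda$ needs no new idea. The example of \cite{Suss} on $S^2\times S^3$ is of type III, with $(c,d,e)=(5,0,3)$ and charges $(19,-4,3,-8,5)$. For these exponents (\ref{answer}) reads $(q+15)/q>8/3$, and (\ref{coprime}) leaves exactly $q=2,4,8$. Types I and II are both infinite. For instance they contain
\[
\begin{array}{lll}
x_1^2x_2y_2+y_1^2+z^e~,\quad & \mbox{charges }(e+2,-2,e,-2,2)~,\quad & e\ge3\mbox{ odd}~,\\
x_1^2x_2+y_1^2y_2+z^{2p-1}~,\quad & \mbox{charges }(p,-1,p,-1,1)~,\quad & p\ge2~.
\end{array}
\]

We finish with the volumes, which determine the central charges of the dual field theories. In types I--III the $m_i$ are linear functions of $\xi$ with rational coefficients. By (\ref{vol}), the critical point of $V$ on $A=3$ is then a root of a rational polynomial of degree at most four. For the $L^{a,b,c}$ the volume is likewise given by a quartic \cite{CLPP}. By the theorem every other Sasaki--Einstein metric on $S^2\times S^3$ is quasi--regular, and so has rational $V$. Thus \emph{every Sasaki--Einstein metric on $S^2\times S^3$ has volume $\pi^3$ times an algebraic number of degree at most four}.

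The formulae are simplest in type III with $d=0$. The charges are then $(q+ce,-q,e,-c-e,c)$, and (\ref{vol}), (\ref{param}) and (\ref{reeb}) give
\begin{equation}\label{d0}
\mathrm{Vol}(Y)=\frac{4\pi^3(c+e)^2}{27\,qce}\,\frac{(\rho+1)^3}{\rho^4}~,\qquad
\rho=\frac{p+\sqrt{p^2+8pq}}{2q}~.
\end{equation}
In particular, for $e\ge2$ with $e\not\equiv1\pmod 3$, consider
\begin{equation}\label{family}
x_1x_2+y_1^{e+1}+z^e=0~,\qquad \mbox{charges }\ (e^2+e+1,\,-1,\,e,\,-2e-1,\,e+1)~.
\end{equation}
Here $q=1$, $\gcd(r,s)=1$, $4p-s^2=3$ and $3\nmid s$, so (\ref{coprime}) holds. Also $\rho_2^2<\rho_1^2=2(2e+1)/(e-1)\le10$, so $\Phi(\rho_1)<\rho_1<7\le p$ and (\ref{answer}) holds. Finally $p^2+8p$ lies strictly between $(p+3)^2$ and $(p+4)^2$, so $\rho=m_4/m_3$ is irrational. The links of (\ref{family}) are therefore \emph{infinitely many pairwise non--isometric, non--toric, irregular Sasaki--Einstein metrics on $S^2\times S^3$}.

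\begin{thebibliography}{99}

\bibitem{GMSW} J.~P.~Gauntlett, D.~Martelli, J.~Sparks and D.~Waldram, Sasaki--Einstein metrics on $S^2\times S^3$, Adv. Theor. Math. Phys. 8 (2004) 711.

\bibitem{CLPP} M.~Cvetic, H.~Lu, D.~N.~Page and C.~N.~Pope, New Einstein--Sasaki spaces in five and higher dimensions, Phys. Rev. Lett. 95 (2005) 071101.

\bibitem{MS} D.~Martelli and J.~Sparks, Toric Sasaki--Einstein metrics on $S^2\times S^3$, Phys. Lett. B 621 (2005) 208.

\bibitem{CFO} K.~Cho, A.~Futaki and H.~Ono, Uniqueness and examples of compact toric Sasaki--Einstein metrics, Commun. Math. Phys. 277 (2008) 439.

\bibitem{BG} C.~P.~Boyer and K.~Galicki, Sasakian geometry, holonomy, and supersymmetry, arXiv:math/0703231.

\bibitem{CS} T.~C.~Collins and G.~Sz\'ekelyhidi, Sasaki--Einstein metrics and K--stability, Geom. Topol. 23 (2019) 1339.

\bibitem{IS} N.~Ilten and H.~S\"u\ss, K--stability for Fano manifolds with torus action of complexity 1, Duke Math. J. 166 (2017) 177.

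\bibitem{Suss} H.~S\"u\ss, On irregular Sasaki--Einstein metrics in dimension 5, Sb. Math. 212 (2021) 1261.

\bibitem{HHS} D.~H\"attig, J.~Hausen and H.~S\"u\ss, Log del Pezzo $\C^*$--surfaces, K\"ahler--Einstein metrics, K\"ahler--Ricci solitons and Sasaki--Einstein metrics, arXiv:2306.03796.

\bibitem{DS} S.~Donaldson and S.~Sun, Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry, II, J. Diff. Geom. 107 (2017) 327.

\bibitem{LS} A.~Liendo and H.~S\"u\ss, Normal singularities with torus actions, Tohoku Math. J. 65 (2013) 105.

\bibitem{Flenner} H.~Flenner, Divisorenklassengruppen quasihomogener Singularit\"aten, J. Reine Angew. Math. 328 (1981) 128.

\bibitem{HS} J.~Hausen and H.~S\"u\ss, The Cox ring of an algebraic variety with torus action, Adv. Math. 225 (2010) 977.

\bibitem{HW} J.~Hausen and M.~Wrobel, Non--complete rational $T$--varieties of complexity one, Math. Nachr. 290 (2017) 815.

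\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, Cox Rings, Cambridge University Press, 2015.

\bibitem{Mumford} D.~Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity, Publ. Math. IH\'ES 9 (1961) 5.

\bibitem{MSY} D.~Martelli, J.~Sparks and S.-T.~Yau, Sasaki--Einstein manifolds and volume minimisation, Commun. Math. Phys. 280 (2008) 611.

\bibitem{LX} C.~Li and C.~Xu, Stability of valuations: higher rational rank, Peking Math. J. 1 (2018) 1.

\bibitem{NS} Y.~Nitta and K.~Sekiya, Uniqueness of Sasaki--Einstein metrics, Tohoku Math. J. 64 (2012) 453.

\bibitem{AH} K.~Altmann and J.~Hausen, Polyhedral divisors and algebraic torus actions, Math. Ann. 334 (2006) 557.

\bibitem{PS} L.~Petersen and H.~S\"u\ss, Torus invariant divisors, Israel J. Math. 182 (2011) 481.

\bibitem{Suss13} H.~S\"u\ss, K\"ahler--Einstein metrics on symmetric Fano $T$--varieties, Adv. Math. 246 (2013) 100.

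\bibitem{Wang} L.~Wang, A valuative criterion of K--polystability, arXiv:2406.06176.

\bibitem{GMSY} J.~P.~Gauntlett, D.~Martelli, J.~Sparks and S.-T.~Yau, Obstructions to the existence of Sasaki--Einstein metrics, Commun. Math. Phys. 273 (2007) 803.

\bibitem{Kollar} J.~Koll\'ar, Einstein metrics on five--dimensional Seifert bundles, J. Geom. Anal. 15 (2005) 445.

\bibitem{Smale} S.~Smale, On the structure of 5--manifolds, Ann. Math. 75 (1962) 38.

\end{thebibliography}

\end{document}
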